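\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}

\title{Coloring graphs with no hole of a given residue:\\ a bound polynomial in the modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Scott and Seymour proved that graphs of bounded clique number and large enough chromatic number have induced cycles of every length modulo $q$. We prove that a chromatic number polynomial in $q$ is enough, as soon as one cycle length $\ell\geq 12$ is forbidden. The degree depends only on $\ell$ and on the clique number, and a polynomial is necessary. For graphs with no odd cycle of length at most 7, more than $26q$ colors are enough. The proof is self-contained. It relies on Residue Changing Paths, a variant of Lagoutte's Parity Changing Paths that gains one residue for an additive, rather than multiplicative, loss in the chromatic number.
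\end{abstract}

\section{Introduction}

An induced cycle with four or more vertices is a \emph{hole}, and an \emph{$\ell$-hole} is a hole of length $\ell$. We write $\chi(G)$ for the chromatic number of $G$ and $\omega(G)$ for its clique number. A hereditary class is \emph{$\chi$-bounded} when $\chi$ is bounded on it by a function of $\omega$. Since there are graphs with large girth and large chromatic number \cite{Erdos}, forbidding finitely many hole lengths never gives such a class.

Gy\'arf\'as \cite{Gyarfas} conjectured that it is enough to forbid the odd holes, or the long holes, or the long odd holes. These three statements were proved in \cite{OddHoles}, \cite{LongHoles} and \cite{LongOddHoles}. Bonamy, Charbit and Thomass\'e \cite{BCT} bounded the chromatic number of graphs with no induced cycle of length divisible by three. Lagoutte \cite{Lagoutte} adapted their method to triangle-free graphs with no even hole of length at least 6. All of these results are contained in the following one.

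\begin{theorem}[\cite{Residues}]\label{th:SS}
For all $\kappa$ and $q$ there exists $c$ such that every graph $G$ with $\omega(G)\leq\kappa$ and $\chi(G)>c$ has holes of every length modulo $q$.
\end{theorem}

In the triangle-free case one even finds holes of $q$ consecutive lengths \cite{Consecutive}.

How large must $c$ be in terms of $q$? For cycles that need not be induced, a chromatic number linear in $q$ suffices \cite{GHLM}. For holes, the theorems of \cite{Consecutive, Residues} come with no explicit bound, and we know of no earlier polynomial bound, even for triangle-free graphs with no 5-hole. The usual arguments pass to a level of a breadth-first search whenever they need one more length, and this may halve the chromatic number.

A good bound is known when one only asks for a long hole. Let $\chi^\rho(G)$ be the largest chromatic number of a ball of radius $\rho$ in $G$. An argument of Scott (see \cite{Survey}) shows that a graph with no hole longer than $q$ satisfies $\chi(G)\leq 4q\,\chi^2(G)$. We obtain bounds of this kind for every residue class.

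\paragraph{Contribution} Our main result is the following.

\begin{theorem}\label{th:main}
For all $\kappa\geq 1$ and $\ell\geq 12$ there exists $d$ such that, for every $q\geq 2$, every graph $G$ with $\omega(G)\leq\kappa$, with no $\ell$-hole and with $\chi(G)>q^d$ has holes of every length modulo $q$.
\end{theorem}

In particular, if $\kappa$ and $r\geq 12$ are fixed, then forbidding the holes of length $r$ modulo $q$ bounds the chromatic number by a polynomial in $q$. Every residue class contains an integer $\ell\geq12$, so Theorem \ref{th:main} implies Theorem \ref{th:SS}; the latter is not used in the proof.

The polynomial growth cannot be avoided. For some $\varepsilon=\varepsilon(\ell)>0$ and all large $q$, there are graphs with fewer than $q$ vertices, girth more than $\ell$ and chromatic number at least $q^\varepsilon$ \cite{Erdos}. They have no hole of length divisible by $q$.

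The main part of the proof needs no forbidden hole length. For integers $\kappa\geq2$ and $t\geq1$, call $G$ a \emph{$(\kappa,t)$-graph} if $\omega(G)\leq\kappa$ and all its induced subgraphs of clique number less than $\kappa$ are $t$-colorable. In such a graph the neighborhood $N(v)$ of each vertex is $t$-colorable. Triangle-free graphs are $(2,1)$-graphs.

\begin{theorem}\label{th:local}
Let $q\geq2$ and let $G$ be a $(\kappa,t)$-graph whose hole lengths miss some residue modulo $q$. Then
\begin{enumerate}[label=(\alph*)]
\item $\chi(G)\leq 18qt^3+4q\,\chi^3(G)$, and
\item $\chi(G)\leq (qt)^{90}\,\chi^2(G)$.
\end{enumerate}
\end{theorem}

The counterpart of (a) in \cite{Residues} involves balls of radius 8. If $G$ has no odd cycle of length at most 7, then its balls of radius 3 are bipartite, and (a) gives:

\begin{corollary}
Every graph with no odd cycle of length at most 7 and with chromatic number more than $26q$ has holes of every length modulo $q$.
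\end{corollary}

We now fix the terminology. For a set of vertices $X$, we write $\chi(X)$ for $\chi(G[X])$, and we call $X$ connected if $G[X]$ is. A \emph{major component} of $X$ is a component with the same chromatic number as $X$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A set $Y$ \emph{covers} a set $X$ disjoint from it if each vertex of $X$ has a neighbor in $Y$. The length of a path $P$ is denoted by $|P|$.

Distances are measured in $G$ unless we say otherwise. A \emph{$\rho$-ball} is a set $X$ with a vertex $x$, its \emph{center}, such that every vertex of $X$ is within distance $\rho$ of $x$ in $G[X]$. Thus $\chi^\rho(G)$ is the maximum of $\chi(X)$ over the $\rho$-balls. The \emph{levelling} from a vertex $x$ is the sequence $(N_0,N_1,\ldots)$, where $N_i$ consists of the vertices at distance $i$ from $x$. If $G$ is connected, some level satisfies $\chi(N_k)\geq\chi(G)/2$, since levels of the same parity can share their colors.

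We also use gradings, as in \cite{LongOddHoles, Residues}. Let $R$ be a linearly ordered set of vertices, and let $D$ be a set of vertices each having a neighbor in $R$; the two sets may intersect. The \emph{parent} $p(v)$ of $v\in D$ is its first neighbor in $R$. We say that $u$ is \emph{earlier} than $v$, and $v$ is \emph{later} than $u$, if $p(u)$ precedes $p(v)$. In this case $p(u)$ is not adjacent to $v$. The vertices with a given parent form a \emph{class}, which is $t$-colorable in a $(\kappa,t)$-graph. An edge $uv$ of $G[D]$ is \emph{square} if $p(u)$ is not adjacent to $v$ and $p(v)$ is not adjacent to $u$.

Our main tool is the \emph{Residue Changing Path} (\emph{RCP}). Like the Trinity and Parity Changing Paths of \cite{BCT, Lagoutte}, it is a chain of blocks, each of which can be crossed by two paths of different lengths, followed by a connected set of large chromatic number. The difficulty is to close the chain into a hole. If it is built inside a level $N_k$, then every vertex of $N_{k-1}$ might have neighbors on it. To prevent this, we let the chain itself use such vertices, as soon as they are reached.

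Formally, fix a levelling, an index $k\geq4$ and a component $F$ of $N_k$. Let $Y=N_{k-1}$, let $y_0\in Y$ have a neighbor in $F$, and let $a_0\in N_{k-2}$ be adjacent to $y_0$. An RCP is a tuple $(\PP,z,D,W)$, where $\PP$ is a non-empty set of induced $y_0z$-paths of $G[Y\cup F]$, the set $D\subseteq F$ is connected, and $W$ is a set of vertices. Let $U$ be the set of vertices other than $z$ on the paths of $\PP$. Call a vertex of $Y$ \emph{free} if its distance to $W$ is at least 3. We require that:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $z\notin D$, $z$ has a neighbor in $D$, and $U$ is anticomplete to $D$;
\item\label{R2} each vertex of $Y$ on a path of $\PP$ belongs to $W$ and, unless it is $y_0$, is not adjacent to $a_0$;
\item\label{R3} no free vertex has both a neighbor in $U$ and a neighbor in $D$.
\end{enumerate}

The proof goes as follows.
\begin{enumerate}[label=(\roman*)]
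\item\label{s1} In a graded set of large chromatic number, we find a square edge and a later set of large chromatic number attached to only one of its ends (Lemmas \ref{lem:square}, \ref{lem:active} and \ref{lem:attach}). These lemmas are variants of those in \cite[Section 3]{Residues}.
\item\label{s2} An RCP gains a residue at the cost of $9t^3$ colors and two vertices in $W$. At the end, all its paths are closed in the same way (Lemmas \ref{lem:extend} and \ref{lem:close}). This proves Theorem \ref{th:local}(a).
\item\label{s3} We may then assume that every subgraph has a 3-ball carrying a polynomial fraction of its chromatic number. Using this a bounded number of times, we build paths of seven consecutive lengths (Lemma \ref{lem:adjust}).
\item\label{s4} We lengthen these paths by at most three edges at a time, at an additive cost, and close them after each step (Lemma \ref{lem:three}). This proves Theorem \ref{th:local}(b).
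\item\label{s5} If every subgraph has a 2-ball carrying a polynomial fraction of its chromatic number, then we find an $\ell$-hole (Lemma \ref{lem:two}). Here we follow the multicover and cable arguments of \cite{LongHoles, Consecutive, Residues}, and check that their losses are polynomial.
\end{enumerate}
The new ideas are in steps \ref{s2} and \ref{s4}.

\section{Balls of radius three}

In this section we prove Theorem \ref{th:local}(a). Throughout, $G$ is a $(\kappa,t)$-graph. We begin with step \ref{s1}. In the next three lemmas, $D$ is a graded set.

\begin{lemma}\label{lem:square}
Let $B\subseteq D$ contain the parent of none of its vertices, and let $s\geq1$ be an integer. If $\chi(B)>t^2s$, then there exists $S\subseteq B$ with $\chi(S)>s$ such that the square edges inside $S$ form a connected graph on $S$.
\end{lemma}

\begin{proof}
Otherwise the graph formed by the square edges inside $B$ is $s$-colorable. Combine such a coloring with a $t$-coloring of each class. This splits $B$ into $ts$ sets. Inside one of them, every edge $uv$ joins two classes and is not square. So if $u$ is its earlier end, then $p(v)$ is adjacent to $u$. Hence every clique of this set is complete to the parent of its latest vertex, and has size less than $\kappa$. Each of the $ts$ sets is therefore $t$-colorable, a contradiction.
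\end{proof}

Given a family $\EE$ of non-empty subsets of $D$, call $v\in D$ \emph{active} if it has a neighbor in some $E\in\EE$ all of whose vertices are later than $v$.

\begin{lemma}\label{lem:active}
If every subset of $D$ that includes no member of $\EE$ has chromatic number at most $\mu$, then the set of active vertices has chromatic number at least $\chi(D)-\mu-t$.
\end{lemma}

\begin{proof}
Let $D_1$ be the set of vertices that are an earliest vertex of some member of $\EE$. Then $\chi(D\setminus D_1)\leq\mu$. If two vertices of $D_1$ are adjacent and lie in different classes, the earlier one is active. So all edges between non-active vertices of $D_1$ lie inside classes, and these vertices can be colored with $t$ colors.
\end{proof}

\begin{lemma}\label{lem:attach}
Let $S\subseteq D$ be connected by square edges, and let $E$ be a set disjoint from $S$ in which some vertex of $S$ has a neighbor. Suppose that either
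\begin{enumerate}[label=(\alph*)]
\item $E$ is connected, $\chi(E)>t$ and $\chi(S)>t$; or
\item $E$ is a 3-ball and $\chi(S)>\chi^2(G)$.
\end{enumerate}
Then there are a square edge $uv$ inside $S$ and a set $E'\subseteq E$ such that $v$ has a neighbor in $E'$ and $u$ has none. In case (a), $E'$ is connected and $\chi(E')\geq\chi(E)-t$. In case (b), $E'$ is a 3-ball and $\chi(E')\geq\chi(E)-\chi^2(G)$.
\end{lemma}

\begin{proof}
It is enough to find a set $E'$ of the required kind in which some, but not all, vertices of $S$ have a neighbor. So we may assume that every vertex of $S$ has a neighbor in $E$. We first find $w\in S$, a set $E_0\subseteq E\setminus N(w)$ and $b\in E\cap N(w)$ such that both $E_0$ and $E_0\cup\{b\}$ are of the required kind.

In case (a), take any $w\in S$, a major component $E_0$ of $E\setminus N(w)$, and a vertex $b\in E\cap N(w)$ with a neighbor in $E_0$.

In case (b), let $x$ be the center of $E$ and take $w\in S$ at distance at least 3 from $x$. Let $E_0$ consist of the vertices within distance 3 of $x$ in $G[E\setminus N(w)]$. Neither $x$ nor its neighbors are adjacent to $w$, so every vertex of $E\setminus E_0$ is within distance 2 of $w$. Let $b$ be a neighbor of $w$ in $E$ that is closest to $x$ in $G[E]$.

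If some vertex of $S$ has a neighbor in $E_0$, take $E'=E_0$, in which $w$ has no neighbor. Otherwise take $E'=E_0\cup\{b\}$. Then $w$ has a neighbor in $E'$. Since $\chi(S)>\chi(N(b))$, some vertex of $S$ has none.
\end{proof}

We continue with step \ref{s2}.

\begin{lemma}\label{lem:extend}
Let $(\PP,z,D,W)$ be an RCP whose path lengths miss some residue modulo $q$, with $\chi(D)>9t^3$. Then there is an RCP $(\PP',z',D',W')$ whose path lengths take more residues modulo $q$, with $\chi(D')\geq\chi(D)-9t^3$ and $|W'|\leq|W|+2$.
\end{lemma}

\begin{proof}
Let $\Sigma\subsetneq\mathbb Z/q\mathbb Z$ be the set of residues of the paths of $\PP$. The integers $h$ with $\Sigma+h=\Sigma$ are the multiples of some $m\geq2$. We will extend the paths of $\PP$ in two ways, with lengths that differ modulo $m$. This will give more residues.

Let $Y^*$ be the set of free vertices with a neighbor in $D$, and let $R=\{z\}\cup D\cup Y^*$. For $x\in R$, let $\delta(x)$ be the length of a shortest $zx$-path with interior in $D$. Order $R$ by non-decreasing $\delta$, and use this order to grade $D$. Note that $\delta(p(v))<\delta(v)$ for all $v\in D$.

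For $v\in D$, let $x_0\cdots x_j$ be a shortest path from $x_0=z$ to $x_j=p(v)$ with interior in $D$, so that $\delta(x_i)=i$. Set $Q_v=x_0\cdots x_jv$. This is an induced path, because $p(v)$ is the first neighbor of $v$. It has the following three properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{p1} \emph{If $w\in D$ is later than $v$, then $w$ is not on $Q_v$ and has no neighbor in $Q_v\setminus v$.} Indeed, all of $x_0,\ldots,x_j$ precede $p(w)$, so none is adjacent to $w$. Also, every vertex of $Q_v\setminus z$ is adjacent to one of them.
\item\label{p2} \emph{If $y\in Y^*$ has a neighbor later than $v$ and a neighbor on $Q_v$, then $y$ is within distance 2 of $p(v)$.} Indeed, $y$ comes after $p(v)$ in $R$, so $\delta(y)\geq j$. Thus $y$ is not adjacent to $x_i$ for $i\leq j-2$.
\item\label{p3} \emph{If $vw$ is a square edge and $\delta(v)=\delta(w)$, then $Q_vw$ is an induced path.} Indeed, $\delta(w)>j$, so $w$ is not one of the $x_i$, and it is not adjacent to $x_i$ for $i<j$. It is not adjacent to $x_j$ because the edge is square.
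\end{enumerate}

Let $\mu=\chi(D)-6t^3-t-1$, so $\mu\geq 2t$. Let $\EE$ be the family of connected subsets of $D$ with chromatic number more than $\mu$. By Lemma \ref{lem:active}, the active vertices have chromatic number more than $6t^3$.

Color $\mathbb Z/m\mathbb Z$ with three colors so that consecutive residues get different colors. Split the active vertices $v$ into six sets, according to the parity of $\delta(v)$ and the color of $|Q_v|$. One of these sets has a component $B$ with $\chi(B)>t^3$. Since $\delta$ changes by at most one along an edge of $D$, it is constant on $B$. In particular, $B$ contains the parent of none of its vertices.

By Lemma \ref{lem:square}, some $S\subseteq B$ with $\chi(S)>t$ is connected by square edges. A latest vertex of $S$ is active, so it has a neighbor in some $E\in\EE$ whose vertices are later than all those of $S$. Let $uv$ and $E'$ be given by Lemma \ref{lem:attach}(a). Let $D'$ be a major component of $E'\setminus N(v)$. Then
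\[\chi(D')\geq\mu+1-2t\geq\chi(D)-9t^3.\]
Choose $z'\in E'\cap N(v)$ with a neighbor in $D'$.

By \ref{p1} and \ref{p3}, both $Q_vz'$ and $Q_uvz'$ are induced paths. Their lengths differ by $|Q_u|+1-|Q_v|$. This is not a multiple of $m$, because $|Q_u|$ and $|Q_v|$ have the same color. Apart from $z$, their vertices lie in $D\cup Y^*$, which is anticomplete to $U$. So appending either of them to a path of $\PP$ gives an induced path. Let $\PP'$ be the set of all paths obtained in this way, and let $W'=W\cup\{p(u),p(v)\}$.

It remains to check that $(\PP',z',D',W')$ is an RCP. Condition \ref{R1} follows from \ref{p1} and the choice of $D'$. The only new vertices of $Y$ on the paths are among $p(u)$ and $p(v)$. Such a vertex lies in $Y^*$, so it is at distance at least 3 from $y_0$ and is not adjacent to $a_0$. This gives \ref{R2}. Finally, let $y$ be free with respect to $W'$ and have a neighbor in $D'$. Then $y\in Y^*$, so $y$ has no neighbor in $U$. By \ref{p2} it has none on $Q_u$ or $Q_v$. This gives \ref{R3}.
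\end{proof}

\begin{lemma}\label{lem:close}
Let $(\PP,z,D,W)$ be an RCP with $\chi(D)>|W|\,\chi^3(G)$. Then there is an integer $s$ such that $G$ has a hole of length $|P|+s$ for every $P\in\PP$.
\end{lemma}

\begin{proof}
Some vertex of $D$ is at distance at least 4 from $W$. Let $y\in Y$ be one of its neighbors, and let $a\in N_{k-2}$ be a neighbor of $y$. Then $y$ is free. Let $Q$ be an induced $zy$-path with interior in $D$. For each $P\in\PP$, the union $P\cup Q$ is an induced $y_0y$-path, by \ref{R1}, \ref{R2} and \ref{R3}.

Since $y$ is free, $a$ has no neighbor in $W$, and $a_0$ is not adjacent to $y$. So by \ref{R2}, the only neighbor of $a$ on $P\cup Q$ is $y$, and the only neighbor of $a_0$ is $y_0$. An induced $aa_0$-path with interior in $N_0\cup\cdots\cup N_{k-3}$ now closes each $P\cup Q$ into a hole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}(a)]
We may assume that $G$ is connected. If the bound fails, then some level $N_k$ has a component $F$ with $\chi(F)>9qt^3+2q\,\chi^3(G)$. In particular $k\geq4$. Start with the RCP in which $z=y_0$, $D=F$, $W=\{y_0\}$, and $\PP$ consists of the one-vertex path. After at most $q-1$ applications of Lemma \ref{lem:extend}, the path lengths take every residue modulo $q$. At this point $|W|<2q$ and $\chi(D)>2q\,\chi^3(G)$. Lemma \ref{lem:close} gives holes of every residue, a contradiction.
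\end{proof}

\section{Balls of radius two}

We now deduce Theorem \ref{th:local}(b) from the following lemma, in which residues play no role.

\begin{lemma}\label{lem:three}
Let $K,n\geq1$ be integers. Let $G$ be a $(\kappa,t)$-graph such that $\chi(J)\leq K\chi^3(J)$ for every induced subgraph $J$. If $\chi(G)>70n^2(9Kt^2)^9\chi^2(G)$, then $G$ has holes of $n$ consecutive lengths.
\end{lemma}

Fix such a graph $G$, and set
\[\tau=\chi^2(G),\qquad M=(3n+67)\tau,\qquad \Lambda=9Kt^2,\qquad \beta_0=\Lambda^6nKM.\]
The hypothesis gives $\chi(G)>7K^2\beta_0$. So there is a vertex $x_0$ whose levelling satisfies $\chi(N_3)>7K\beta_0-\tau\geq 6K\beta_0$. Let $F=N_3$. In turn, $F$ includes a 3-ball $X_1$ with $\chi(X_1)>6\beta_0$. Let $x_1$ be its center, let $y_0\in N_2$ be adjacent to $x_1$, and let $a_0\in N_1$ be adjacent to $y_0$.

A \emph{$z$-family} is a non-empty set $\PP$ of induced $y_0z$-paths of $G[F\cup\{y_0\}]$. We write $V(\PP)$ for the set of all their vertices, including $z$. Borrowing a name from \cite{Residues}, we call \emph{comet} a tuple $(\PP,z,A,B)$ such that:
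\begin{itemize}
\item $\PP$ is a $z$-family;
\item $A\subseteq F$ is complete to $\{z\}$ and anticomplete to $V(\PP)\setminus\{z\}$;
\item $B\subseteq F$ is non-empty, and each vertex of $B$ is at distance at least 3 from $V(\PP)\cup\{a_0\}$ and is joined to $A$ by a path of length 2 in $G[F]$.
\end{itemize}
Thus $A$ is anticomplete to $B$. Moreover, for each $v\in B$ there is a path $zefv$ with $e\in A$ and $f\in F$, and it extends every path of $\PP$ to an induced path.

A comet can always be closed, with a length known up to a bounded error.

\begin{lemma}\label{lem:cometclose}
For every comet $(\PP,z,A,B)$ there exists $s\in\{4,\ldots,8\}$ such that $G$ has a hole of length $|P|+s$ for every $P\in\PP$.
\end{lemma}

\begin{proof}
Take $v\in B$ and a path $zefv$ as above. Let $y\in N_2$ be adjacent to $v$, and let $a\in N_1$ be adjacent to $y$. Then $\{y\}$ is anticomplete to $V(\PP)\cup\{a_0\}$. Take an induced $zy$-path with interior in $\{e,f,v\}$ and an induced $yy_0$-path with interior in $\{a,x_0,a_0\}$. Each has length 2, 3 or 4. Together they close every $P\in\PP$ into a hole.
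\end{proof}

The next lemma produces a comet from a nearby ball.

\begin{lemma}\label{lem:reroot}
Let $\PP$ be a $z$-family, and let $X\subseteq F$ be a 3-ball with center $x$. Let $Q$ be an induced $zx$-path of length at most 4, such that $Q\setminus z$ lies in $F$ and is anticomplete to $V(\PP)\setminus\{z\}$. Suppose that no vertex of $X\cap N(x)$ has a neighbor in $V(\PP)\setminus\{z\}$, and that $(|V(\PP)|+5)\tau\leq M<\chi(X)$.

Then there is a comet $(\PP',z',A,B)$ with $A\subseteq N(x)$, $B\subseteq X$ and $\chi(B)\geq(\chi(X)-M)/5$. Here $z'$ is a vertex of $Q$, and $\PP'$ is obtained by appending the subpath of $Q$ from $z$ to $z'$ to each path of $\PP$.
\end{lemma}

\begin{proof}
The vertices of $X$ at distance at least 3 from $V(\PP)\cup V(Q)\cup\{a_0\}$ have chromatic number at least $\chi(X)-M$. For each such vertex $w$, choose a path $x\,h_w\,g_w\,w$ in $G[X]$. Since $h_w$ is within distance 2 of $w$, it does not belong to $V(\PP)\cup V(Q)$. Classify the vertices $w$ according to the first vertex of $Q$, starting from $z$, that is adjacent to $h_w$. There are at most five classes. Let $B$ be one of largest chromatic number, let $z'$ be the corresponding vertex of $Q$, and let $A=\{h_w: w\in B\}$.
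\end{proof}

Step \ref{s3} uses the following lemma six times.

\begin{lemma}\label{lem:adjust}
Let $\beta\geq M$, and let $(\PP,z,A,B)$ be a comet with $|V(\PP)|\leq52$ and $\chi(B)>\Lambda\beta$. Then there is a comet $(\PP',z',A',B')$ with $|V(\PP')|\leq|V(\PP)|+10$ and $\chi(B')>\beta$ such that, for some integer $c$ and every $P\in\PP$, the family $\PP'$ has paths of lengths $|P|+c$ and $|P|+c+1$.
\end{lemma}

\begin{proof}
Let $R$ be the set of vertices of $F$ that have a neighbor in $A$ and a neighbor in $B$. It is disjoint from $A\cup B$ and anticomplete to $V(\PP)$. Order it arbitrarily and use it to grade $B$. Let $\EE$ be the family of 3-balls included in $B$ with chromatic number more than $7\beta$. By Lemma \ref{lem:active}, the active vertices have chromatic number more than
\[\Lambda\beta-7K\beta-t\geq t^2\tau.\]
By Lemma \ref{lem:square}, some set $S$ of active vertices with $\chi(S)>\tau$ is connected by square edges. A latest vertex of $S$ has a neighbor in a member of $\EE$ that is later than all of $S$. So Lemma \ref{lem:attach}(b) gives a square edge $uv$ and a 3-ball $E'\subseteq B$, later than $u$ and $v$, such that $\chi(E')>7\beta-\tau\geq6\beta$, and $v$ has a neighbor in $E'$ while $u$ has none.

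Choose neighbors $e_u,e_v\in A$ of $p(u),p(v)$ respectively. Append $z\,e_v\,p(v)\,v$ and $z\,e_u\,p(u)\,u\,v$, which have lengths 3 and 4, to the paths of $\PP$. This gives a $v$-family with at most six new vertices, and all its vertices except $v$ are anticomplete to $E'$. Apply Lemma \ref{lem:reroot} to this family, to $E'$, and to a shortest path from $v$ to the center of $E'$ in $G[E'\cup\{v\}]$. The resulting comet has $\chi(B')>(6\beta-M)/5\geq\beta$.
\end{proof}

We turn to step \ref{s4}. From here on, the successive balls are not required to be nested. This is what keeps the loss additive.

\begin{proof}[Proof of Lemma \ref{lem:three}]
Apply Lemma \ref{lem:reroot} to the one-vertex path $y_0$, the ball $X_1$ and the edge $y_0x_1$. We get a comet with at most two vertices on its paths, whose last set has chromatic number more than $\beta_0$. Six applications of Lemma \ref{lem:adjust} then give a comet $(\PP_0,z_0,A_0,B_0)$ such that $\PP_0$ has paths of seven consecutive lengths, $|V(\PP_0)|\leq62$ and $\chi(B_0)>nKM$.

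Set $T_0=B_0$. Let $T_{i+1}$ be the set of centers of the 3-balls that are included in $T_i$ and have chromatic number more than $M$. The set $T_i\setminus T_{i+1}$ includes no such ball, so $\chi(T_i\setminus T_{i+1})\leq KM$. Hence $T_n\neq\emptyset$.

We build comets $(\PP_j,z_j,A_j,B_j)$ for $j=1,\ldots,n$, with $B_j\cap T_{n-j}\neq\emptyset$ and $|V(\PP_j)|\leq62+3j$. Both conditions hold for $j=0$. Given the comet of index $j<n$, pick $v\in B_j\cap T_{n-j}$. It is the center of a 3-ball $X\subseteq T_{n-j-1}$ with $\chi(X)>M$. Since $v$ is at distance at least 3 from $V(\PP_j)$, no neighbor of $v$ has a neighbor in $V(\PP_j)$. So Lemma \ref{lem:reroot} applies to $X$ and to a path $Q=z_jefv$ given by the comet. It yields the next comet, with $B_{j+1}\subseteq T_{n-j-1}$. Moreover $z_{j+1}\neq z_j$, because $A_{j+1}\subseteq N(v)$. So all paths are lengthened by the same number of edges, which is 1, 2 or 3.

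By Lemma \ref{lem:cometclose}, there are integers $b_0,\ldots,b_n$ such that $G$ has holes of lengths $b_j,\ldots,b_j+6$ for each $j$, and
\[b_{j+1}\leq b_j+3+4,\qquad b_n\geq b_0+n-4.\]
Let $b_0\leq m\leq b_n+6$, and take the largest $j$ with $b_j\leq m$. Then $m\leq b_j+6$, so $G$ has a hole of length $m$. This gives more than $n$ consecutive lengths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}(b)]
By part (a), every induced subgraph $J$ of $G$ satisfies $\chi(J)\leq K\chi^3(J)$ with $K=22qt^3$. Since $G$ does not have holes of $q$ consecutive lengths, Lemma \ref{lem:three} gives
\[\chi(G)\leq 70q^2(198qt^5)^9\chi^2(G)\leq 2^{79}q^{11}t^{45}\chi^2(G)\leq(qt)^{90}\chi^2(G).\qedhere\]
\end{proof}

\section{General case}

It remains to carry out step \ref{s5}.

\begin{lemma}\label{lem:two}
For all $\kappa\geq2$ and $\ell\geq12$ there exists $d$ with the following property. Let $t\geq2$, and let $G$ be a $(\kappa,t)$-graph with no $\ell$-hole such that $\chi(J)\leq t\chi^2(J)$ for every induced subgraph $J$. Then $\chi(G)\leq t^d$.
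\end{lemma}

The corresponding statements in \cite{Residues} do not say how the bound depends on $t$, so we give a full proof. It has a bounded number of steps, each losing at most a power of $t$. To avoid naming the exponents, we argue on a sequence of counterexamples.

Suppose that for every $n$ there is a pair $(G_n,t_n)$ satisfying the hypotheses, with $\chi(G_n)>t_n^{\,n}$. Fix a non-principal ultrafilter on the positive integers. Until the lemma is proved, a vertex or a set means a sequence of vertices or sets, one in each $G_n$. Statements are meant for almost all $n$ in the sense of the ultrafilter, and we omit the index $n$. Numbers of steps, indices and exponents do not depend on $n$.

A set $X$ is \emph{small} if $\chi(X)\leq t^d$ for some $d$, and \emph{large} otherwise. So $V(G)$ is large, neighborhoods are small, and finite unions of small sets are small. We use two further facts. If a large set is split into at most $t^d$ parts, then one part is large. If all the sets of a given kind are small, then one exponent $d$ works for all of them. Both follow by choosing, in each $G_n$, a candidate of largest chromatic number.

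A \emph{multicover} of a set $C$ is a family $(x_i,Y_i)_{i\in I}$ such that:
\begin{itemize}
\item the vertices $x_i$ are distinct and form a stable set anticomplete to $C$;
\item $Y_i\subseteq N(x_i)$ and $Y_i$ covers $C$;
\item $x_j$ has no neighbor in $Y_i$ for $j\neq i$.
\end{itemize}
Its \emph{length} is $|I|$, and its \emph{width} is the clique number of $G[\bigcup_i Y_i]$. It is \emph{stable} if each $Y_i$ is a stable set.

\begin{lemma}\label{lem:multicover}
There exists $m$ such that no large set has a multicover of length $m$.
\end{lemma}

\begin{proof}
Suppose not. Given a multicover of length $m$ of a large set $C$, color each $Y_i$ with $t$ colors. Split $C$ into $t^m$ parts according to the colors of one chosen neighbor in each $Y_i$. One part is large and has a stable multicover of length $m$.

So we may choose $h\geq1$ minimal such that, for every $m$, some large set has a stable multicover of length $m$ and width at most $h$. There is then $m_0$ such that no large set has a stable multicover of length $m_0$ and width less than $h$.

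Let $m$ be given. Let $(x_i,Y_i)_{i\in I}$ be a stable multicover of a large set $C$, of width at most $h$, where $I$ is a long enough set of integers. We claim that there are
\begin{itemize}
\item a set $I'\subseteq I$ of size $m$, sets $Y_i'\subseteq Y_i$ and a large set $C'\subseteq C$, such that $(x_i,Y_i')_{i\in I'}$ is a multicover of $C'$;
\item a set $T\subseteq C\cup\bigcup_{i\in I'}Y_i$ anticomplete to $C'\cup\bigcup_{i\in I'}Y_i'$; and
\item a number $o\in\{3,5\}$,
\end{itemize}
such that any two of the vertices $x_i$ with $i\in I'$ are joined by induced paths of lengths 4 and $o$, whose interiors lie in $T$ and have no neighbor among the other $x_i$. We prove the claim in three stages, each of which shrinks $I$.

First, we separate two parts of $C$. Start with $C_1=C_2=C$ and treat each $i\in I$ in turn. Let $\gamma=\min(\chi(C_1),\chi(C_2))$. Choose $Z_i\subseteq Y_i$ minimal such that the neighbors of $Z_i$ in one of $C_1,C_2$ have chromatic number at least $\gamma/2$. By minimality, its neighbors in the other one have chromatic number less than $\gamma/2+t$. Keep only the neighbors of $Z_i$ in the former set, and only its non-neighbors in the latter. Both sets remain large. After discarding at most half of the indices, and exchanging the two sets if needed, every $Z_i$ covers $C_1$ and is anticomplete to $C_2$. In particular, $C_1$ and $C_2$ are disjoint.

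Second, we build $T$. Since $\chi(C_2)>t$, the set $C_2$ includes a clique of size $\kappa$, and no vertex is complete to this clique. So a minimal subset of $Y_i$ covering it has at least two vertices, each with a private neighbor in it. This gives an edge $cc'$ of the clique and vertices $y_i,y_i'\in Y_i$ such that $y_i$ is adjacent to $c$ but not to $c'$, and $y_i'$ is adjacent to $c'$ but not to $c$. By the pigeonhole principle and Ramsey's theorem, we can shrink $I$ to a set of size $4m_0m$ on which:
\begin{itemize}
\item the pair $(c,c')$ is the same for all $i$;
\item the vertices $y_i$ are pairwise non-adjacent;
\item the pairs $y_iy_j'$ with $i<j$ are all edges or all non-edges.
\end{itemize}
For $i<j$, the path $x_iy_icy_jx_j$ is induced. So is $x_iy_iy_j'x_j$ in the first case, and $x_iy_icc'y_j'x_j$ in the second.

Third, we clean what is left. For $v\in C_1$ and $i\in I$, fix a neighbor $z_i(v)\in Z_i$ of $v$. Let $w$ be one of the vertices $y_j,y_j'$. Any $m_0$ of the pairs $(x_i,Z_i\cap N(w))$ form a stable multicover, of width less than $h$, of the set of vertices of $C_1$ that they all cover. So the vertices $v\in C_1$ such that $z_i(v)$ is adjacent to $w$ for at least $m_0$ indices $i$ form a small set. Delete these from $C_1$, for every $w$. Delete also the neighbors of $c$, of $c'$ and of all the $y_j,y_j'$.

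For each remaining $v$, draw an arc from $j$ to $i$ when $z_i(v)$ is adjacent to $y_j$ or to $y_j'$. This digraph on $I$ has no loop, because $Y_i$ is stable. Its out-degrees are less than $2m_0$, so it is $4m_0$-colorable and has a stable set of size $m$. The same stable set $I'$ works for all $v$ in some large set $C'$. Set $Y_i'=\{z_i(v):v\in C'\}$ and $T=\{c,c'\}\cup\{y_i,y_i':i\in I'\}$. This proves the claim.

Starting from a long enough multicover, apply the claim $2\ell$ times in succession, keeping $\ell$ indices at the end. The sets $T$ obtained are pairwise anticomplete, and $\ell$ of them share the same value $o$. Since $\ell\geq12$, we can write $\ell=4a+ob$ with $a,b\geq0$, and then $3\leq a+b\leq\ell$. Arrange $a+b$ of the remaining vertices $x_i$ cyclically. Join consecutive ones through different sets $T$, using $a$ paths of length 4 and $b$ paths of length $o$. This is an $\ell$-hole, a contradiction.
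\end{proof}

We finish with the cable argument of \cite{LongHoles}.

\begin{proof}[Proof of Lemma \ref{lem:two}]
For a clique $X\subseteq C$, let $S_C(X)$ be the set of vertices of $C$ that are anticomplete to $X$ and have a neighbor in $C$ complete to $X$. Call $h$ \emph{good} if every large set $C$ includes a clique $X$ of size $h$ such that $S_C(X)$ is large. The hypothesis on 2-balls shows that 1 is good, and $\kappa$ is not good. Choose a good $h$ such that $h+1$ is not good.

After replacing $G$ by a large induced subgraph, we may assume that $S_{V(G)}(X)$ is small for every clique $X$ of size $h+1$. For such a clique, let $T(X)$ be the set of all vertices that have a neighbor complete to $X$. It is included in the union of $S_{V(G)}(X)$ and $h+1$ neighborhoods. So there is a fixed power $\sigma$ of $t$ with $\chi(T(X))\leq\sigma$ for all these cliques.

Let $s$ be a large constant and let $C_0=V(G)$. For $j=1,\ldots,s$ we choose a clique $X_j$, a set $M_j$ and a large set $C_j$, all included in $C_{j-1}$. We also maintain, for each $i\leq j$, a set $Y_i\subseteq M_i$ that covers $C_j$. Step $j$ is as follows.

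For $i<j$, call $w\in C_{j-1}$ \emph{$i$-heavy} if the vertices having a neighbor in $Y_i\cap N(w)$ have chromatic number more than $\sigma$. Choose a large $C'\subseteq C_{j-1}$ such that, for each $i$, either all or none of its vertices are $i$-heavy. Choose a clique $X_j=\{x_j^1,\ldots,x_j^h\}\subseteq C'$ with $S_{C'}(X_j)$ large. Let $M_j$ be the set of vertices of $C'$ complete to $X_j$, and set $Y_j=M_j$.

For $v\in S_{C'}(X_j)$ and $i<j$, the \emph{$i$-type} of $v$ is the least $a$ such that some neighbor of $v$ in $Y_i$ is not adjacent to $x_j^a$, or 0 if there is no such $a$. Choose a large $C_j\subseteq S_{C'}(X_j)$ on which each $i$-type is constant. We call this constant the type of the pair $(i,j)$, and we update $Y_i$ accordingly.
\begin{itemize}
\item If the type is $a\geq1$, delete from $Y_i$ the neighbors of $x_j^a$.
\item If the type is 0, let $Z_{i,j}$ be the set of vertices of $Y_i$ that are not complete to $X_j$, and delete it from $Y_i$.
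\end{itemize}
In both cases $Y_i$ still covers $C_j$. In the second case, $Z_{i,j}$ is anticomplete to $C_j$. It also covers $M_j$. Indeed, $x_j^1$ is $i$-heavy because $C_j$ is large, so every $w\in M_j$ is $i$-heavy. Since $\chi(T(X_j\cup\{w\}))\leq\sigma$, some neighbor of $w$ in the old set $Y_i$ is not complete to $X_j$.

By Ramsey's theorem, if $s$ is large enough, there is a set $I$ of at least $\max(m,\ell-3)$ indices all of whose pairs have the same type, where $m$ is given by Lemma \ref{lem:multicover}. If this type is $a\geq1$, then $(x_i^a,Y_i)_{i\in I}$ is a multicover of the large set $C_s$, which is impossible. So the type is 0. Let $r=\ell-3$, and rename $r$ of these indices as $1,\ldots,r$, in order.

Pick $z_r\in M_r$. For $i=r-1,\ldots,1$, pick a neighbor $z_i\in Z_{i,i+1}\subseteq M_i$ of $z_{i+1}$. Take $x_1\in X_1$, and take $x_r\in X_r$ not adjacent to $z_{r-1}$. Recall that $X_i$ is anticomplete to $X_j\cup M_j$ for $j>i$, and that $Z_{i,i+1}$ is anticomplete to $X_j\cup M_j$ for $j>i+1$. Hence $x_1z_1\cdots z_rx_r$ is an induced path.

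Since $C_s$ is large, it has a vertex $v$ outside the $r$ sets $T(X_j\cup\{z_j\})$. Let $y\in Y_1$ be a neighbor of $v$. Then $y$ is complete to each of $X_1,\ldots,X_r$, so it is not on the path. By the choice of $v$, it is adjacent to no $z_j$. Thus $y\,x_1z_1\cdots z_rx_r$ is a hole of length $r+3=\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $\ell$ and use induction on $\kappa$, the case $\kappa=1$ being trivial. Let $d'$ be the exponent for $\kappa-1$. Let $G$ have clique number at most $\kappa$, no $\ell$-hole, and no hole of some residue modulo $q$. By induction, $G$ is a $(\kappa,q^{d'})$-graph. Set $t=q^{90(d'+1)}$. By Theorem \ref{th:local}(b), every induced subgraph $J$ of $G$ satisfies $\chi(J)\leq t\chi^2(J)$. Since $G$ is also a $(\kappa,t)$-graph, Lemma \ref{lem:two} gives $\chi(G)\leq t^{d''}$, where $d''$ depends only on $\kappa$ and $\ell$. We take $d=90(d'+1)d''$.
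\end{proof}

\section*{Concluding remark}

We have not tried to make the exponents small. Two stronger statements are not proved here.
\begin{itemize}
\item We could not remove the forbidden length $\ell$ from Theorem \ref{th:main}. It is used only in Lemma \ref{lem:two}. Removing it would give a hole of length polynomial in $\chi(G)$ in every triangle-free graph $G$, and we do not know whether this holds.
\item We obtain all residues, but not $q$ consecutive lengths. The only obstacle is Lemma \ref{lem:extend}: when a parent lies in $Y$, the two ways of crossing a block may have very different lengths, and we control only their difference modulo $q$.
\end{itemize}

\end{document}
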